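\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introline}{Corollary~\ref{cor:line}}
\newtheorem*{introclosed}{Theorem~\ref{thm:closed}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Int}{\operatorname{int}}

\title{Local knots and projective planes in knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
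Tying a knot $K\subset S^3$ locally into a knot $\gamma$ in a closed oriented $3$-manifold $Y$ defines an action of the knot concordance group on the set of concordance classes of knots in $Y$. Because of the light bulb trick, this action is not free when $Y$ contains a non-separating sphere. We consider whether it must be free when $Y$ is a rational homology sphere, or when $Y$ is irreducible, and we show that the answer is no in both cases. If $\gamma$ meets an embedded projective plane once, then $\gamma\#K$ is smoothly concordant to $\gamma$ for every \textbf{strongly negative amphichiral} knot $K$. The stabilizer of a projective line in $\RP^3$ is therefore an infinite group of exponent two, and it contains knots of arbitrarily large slice genus. By contrast, the action is free when $Y$ is aspherical. The same construction shows that every strongly negative amphichiral knot is smoothly slice in $\CP^2\#\CP^2$ and in the $K3$ surface. It need not be slice in $\CP^2$.
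\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be a closed, connected, oriented $3$-manifold and let $I=[0,1]$. Two oriented knots in $Y$ are \textbf{concordant} if they cobound a smoothly embedded annulus in $Y\times I$. The set of concordance classes is denoted $\C^Y$, and $\C=\C^{S^3}$ is the smooth knot concordance group. Given knots $\gamma\subset Y$ and $K\subset S^3$, one can replace a short arc of $\gamma$ by an arc tied in the knot $K$. The result, $\gamma\#K$, is said to be obtained by \textbf{local knotting}. This operation defines an action of $\C$ on $\C^Y$ \cite{Cel}.

The orbits of this action, called almost-concordance classes, have received a good deal of attention \cite{Cel,FNOP,NOPP,Stees,Yil}. Our subject is its \textbf{stabilizers},
$$
\Stab(\gamma)=\{K\in\C \mid \gamma\#K \text{ is concordant to } \gamma\}.
$$
The action is \textbf{free} if all of these vanish. Equivalently, each function $\C\to\C^Y$ given by $K\mapsto\gamma\#K$ is injective. There is one classical way for this to fail. If $\gamma$ meets an embedded $2$-sphere transversely in a single point, then the light bulb trick removes any local knot, and $\Stab(\gamma)=\C$. See \cite{DNPR,Yil} for much stronger statements of this kind. Such a sphere is non-separating, so it cannot occur in a rational homology sphere or in an irreducible manifold. \emph{Is the action free for these manifolds?}

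The results known to us point towards a positive answer. The stabilizer of the unknot is trivial in every $Y$ \cite{BN,NOPP}. In a lens space, local knotting by $K$ shifts all the $\tau$-invariants of $\gamma$ by $\tau(K)$ \cite{Cel}. Most recently Park, Wu and Yang showed that if $\gamma$ is a Floer simple knot in an $L$-space and the invariant $\nu^+$ detects the slice genus $g_4(K)$, then local knotting by $K$ raises the rational slice genus of $\gamma$ by exactly $g_4(K)$ \cite{PWY}. Nevertheless the answer is negative, and it is already negative for a Floer simple knot in a lens space.

A knot $K\subset S^3$ is \textbf{strongly negative amphichiral} if some smooth involution of $S^3$ preserves $K$ and reverses the orientations of both $S^3$ and $K$. The figure-eight knot is an example. Let $\A\subset\C$ be the subgroup generated by such knots.

\begin{defn}\label{def:dual}
A \textbf{dual projective plane} for a knot $\gamma\subset Y$ is a smoothly embedded $\RP^2\subset Y$ that meets $\gamma$ transversely in exactly one point.
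\end{defn}

For example, a projective line $c\subset\RP^3$ has a dual projective plane. Our main result is part a.\ of the following theorem. The other two parts show that, among irreducible manifolds, there is little room for further examples.

\begin{intromain}
Let $\gamma$ be a knot in a closed, connected, oriented $3$-manifold $Y$.
\begin{itemize}
\item[a.] If $\gamma$ has a dual projective plane, then $\A\subset\Stab(\gamma)$.
\item[b.] If $\pi_1(Y)$ is finite and $\gamma$ has order $n$ in $\pi_1(Y)$, then $n\cdot\Stab(\gamma)=0$.
\item[c.] If $Y$ is irreducible and $\pi_1(Y)$ is infinite, then $\Stab(\gamma)=0$.
\end{itemize}
\end{intromain}

Taking $Y=\RP^3$ answers the question above.

\begin{introline}
The action of $\C$ on $\C^{\RP^3}$ is not free. The stabilizer of a projective line is isomorphic to $(\Z/2)^\infty$. It has infinite image in the algebraic concordance group, and it contains knots of arbitrarily large topological slice genus.
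\end{introline}

In particular the corresponding action in the topological category is not free either. Also, the formula of Park, Wu and Yang can fail by an arbitrarily large amount when its hypothesis on $K$ is dropped (Corollary~\ref{cor:genus}).

Our construction applies to surfaces in any $4$-manifold, and it has a second consequence. A knot is \textbf{slice in} a closed $4$-manifold $X$ if it bounds a smoothly embedded disk in $X-\Int B^4$. Every knot is slice in $S^2\times S^2$ and in $\CP^2\#\overline{\CP}{}^2$ \cite{Nor,Suz}. Manolescu, Marengon and Piccirillo asked whether every knot is slice in the $K3$ surface \cite{MMP}, and Marengon and Mihajlovi\'c proved this for knots of unknotting number at most $21$ \cite{MM}. We do not settle that question. We do answer it for strongly negative amphichiral knots, whose unknotting numbers are unbounded. For these knots we also find the least number of copies of $\CP^2$ that suffices.

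\begin{introclosed}
Every strongly negative amphichiral knot is slice in $\CP^2\#\CP^2$ and in the $K3$ surface. There is a strongly negative amphichiral knot that is slice in neither $\CP^2$ nor $\overline{\CP}{}^2$.
\end{introclosed}

The closest earlier work is Kawauchi's proof that a strongly negative amphichiral knot is slice in a rational homology ball \cite{Kaw}, together with Levine's proof that this ball does not depend on the knot \cite{Lev}. Kawauchi uses the twisted $I$-bundle associated to the involution. That idea is also ours in the sense that the exterior of our concordance is his bundle, taken over the knot exterior. What we add is that this bundle is the exterior of an annulus in the standard product $\RP^3\times I$, and that the annulus can be transplanted to a neighborhood of any projective plane of normal Euler number zero. Parts b.\ and c.\ of Theorem~\ref{thm:main} are easy extensions of the covering space argument of \cite{BN,NOPP}.

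Section~\ref{sec:closed} treats closed $4$-manifolds, and Section~\ref{sec:questions} lists what we have not been able to decide.

\section{Local knots and strongly negative amphichiral knots}\label{sec:amphichiral}

This section puts amphichiral knots in a standard position, recalls why $\A$ is large, and records the relation between local knots and singular points. All manifolds and maps are smooth unless we say otherwise. We write $-K$ for the reverse of the mirror image of $K$. A strongly negative amphichiral knot satisfies $K=-K$, and its reverse and its mirror image are again strongly negative amphichiral.

View $S^3$ as the unit sphere in $\R^4$, with standard basis $e_0,\dots,e_3$, and let
$$
\iota(x_0,x_1,x_2,x_3)=(x_0,-x_1,-x_2,-x_3).
$$
We say that $K$ is in \textbf{standard position} if $\iota(K)=K$, if $K$ contains both fixed points $\pm e_0$, and if $K$ coincides with a great circle near each of them.

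\begin{prop}\label{prop:standard}
A strongly negative amphichiral knot is either slice or isotopic to a knot in standard position. The connected sum of two knots in standard position is strongly negative amphichiral.
\end{prop}

\begin{proof}
A smooth involution of $S^3$ is conjugate to an orthogonal one \cite{DL}. So we may assume that the involution is either a reflection or $\iota$. It reverses the orientation of $K$, so it fixes exactly two points of $K$. If it is a reflection, then $K$ has the form $J\#-J$ and is slice.

Suppose it is $\iota$. In geodesic normal coordinates at a fixed point, $\iota$ is multiplication by $-1$. Near that point $K$ is therefore the graph of an odd function over its tangent line. Multiply this function by an even function that vanishes near $0$ and equals $1$ outside a slightly larger neighborhood. This changes $K$ by an equivariant isotopy. Doing so at both fixed points puts $K$ in standard position.

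For the last assertion, remove a small round ball about $e_0$ from each of two copies of $S^3$. Glue the boundary spheres by an orientation-reversing orthogonal map that matches the ends of the two knots compatibly with their orientations. An orthogonal map commutes with the antipodal map, so the two involutions fit together.
\end{proof}

For $n\geq 1$ let $K_n$ be the genus one two-bridge knot with fraction $(4n^2+1)/2n$. It has Seifert matrix
\begin{equation}\label{eq:seifert}
V_n=\begin{pmatrix} n&1\\0&-n\end{pmatrix},
\end{equation}
and $K_1$ is the figure-eight knot. Since $(2n)^2\equiv -1$ modulo $4n^2+1$, the knot $K_n$ is amphichiral. Amphichiral two-bridge knots are strongly negative amphichiral \cite{HK}. The following facts are known.

\begin{prop}\label{prop:large}
The knots $K_n$ generate a subgroup $(\Z/2)^\infty$ of $\A$ that injects into the algebraic concordance group. The topological slice genus is unbounded on $\A$.
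\end{prop}

\begin{proof}
The Alexander polynomial of $K_n$ is $n^2t^2-(2n^2+1)t+n^2$. Its discriminant $4n^2+1$ is not a square, so these polynomials are irreducible. They are also symmetric and pairwise distinct. Hence no non-empty sum of distinct $K_n$ satisfies the Fox--Milnor condition \cite{FM}, which every algebraically slice knot satisfies. The second assertion is a theorem of A.~N.~Miller \cite{Mil}.
\end{proof}

An oriented surface $F$ in an oriented $4$-manifold $X$ has a \textbf{cone point of type} $K$ at an interior point $x$ if the pair $(X,F)$ is the cone on $(S^3,K)$ near $x$. The next lemma goes back to Fox and Milnor \cite{FM}.

\begin{lem}\label{lem:cone}
Let $F\subset X$ be a compact, connected, oriented, properly embedded surface that is smooth except for one cone point of type $K$. Let $\gamma$ be a component of $\partial F$. Then $X$ contains a smooth, properly embedded surface homeomorphic to $F$ whose boundary is obtained from $\partial F$ by replacing $\gamma$ with $\gamma\#-K$.
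\end{lem}

\begin{proof}
Delete a small open ball about the cone point. This creates a new boundary pair, which is $(S^3,K)$ with both orientations reversed, that is, $(S^3,-K)$. Next delete an open tubular neighborhood of an arc in $F$ that runs from this new boundary to $\gamma$. This forms the connected sum of the two boundary pairs. Altogether we have removed from $X$ a $4$-ball meeting $\partial X$ in a $3$-ball, and from $F$ a disk meeting $\partial F$ in an arc. So neither $X$ nor the abstract surface has changed.
\end{proof}

\section{Stabilizers and covering spaces}\label{sec:covers}

We first collect the restrictions on $\Stab(\gamma)$. In each case the strategy is to move the concordance to a setting in which concordance classes form a group, and then to cancel $\gamma$.

\begin{prop}\label{prop:finite}
Suppose that $\pi_1(Y)$ is finite and that $\gamma$ has order $n$ in $\pi_1(Y)$. If $K\in\Stab(\gamma)$, then $nK=0$ in $\C$.
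\end{prop}

\begin{proof}
By the Poincar\'e conjecture, proved by Perelman, the universal cover of $Y$ is $S^3$. Let $\widetilde\gamma$ be a component of the preimage of $\gamma$. The deck transformations preserve orientation and act transitively on these components, so all of them have the same oriented knot type. Each covers $\gamma$ with degree $n$. Hence each component of the preimage of $\gamma\#K$ has knot type $\widetilde\gamma\#nK$.

A component of the preimage of a concordance from $\gamma\#K$ to $\gamma$ is an annulus in $S^3\times I$. Thus $\widetilde\gamma\#nK=\widetilde\gamma$ in $\C$.
\end{proof}

\begin{prop}\label{prop:aspherical}
If $Y$ is irreducible and $\pi_1(Y)$ is infinite, then $\Stab(\gamma)=0$ for every knot $\gamma\subset Y$.
\end{prop}

\begin{proof}
Let $A\subset Y\times I$ be a concordance from $\gamma\#K$ to $\gamma$. Choose a base point $b\in\gamma$ outside the ball in which $K$ is tied, and an arc $\beta\subset A$ from $(b,0)$ to $(b,1)$. The projection of $\beta$ to $Y$ represents an element $g\in\pi_1(Y,b)$. The knots $\gamma$ and $\gamma\#K$ represent the same element $[\gamma]$, and the annulus shows that $g$ commutes with $[\gamma]$. Since $Y$ is aspherical, $\pi_1(Y)$ is torsion-free. So $H=\langle[\gamma],g\rangle$ is free abelian of rank at most two.

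Let $(Y_H,\widetilde b)$ be the based cover corresponding to $H$. We use the following consequence of geometrization and the tameness theorem: a cover of a compact, orientable, irreducible $3$-manifold is topologically tame if its fundamental group is finitely generated (see the discussion of Simon's conjecture in \cite{Can}). Thus $Y_H$ is the interior of a compact, orientable, aspherical $3$-manifold with fundamental group $1$, $\Z$ or $\Z^2$. This manifold is a ball, a solid torus or $T^2\times I$. In particular there is an orientation-preserving embedding $Y_H\hookrightarrow S^3$.

Since $[\gamma]\in H$, the annulus $A$ lifts to an annulus in $Y_H\times I$ passing through $(\widetilde b,0)$. Since $g\in H$, this lift also passes through $(\widetilde b,1)$. Its ends are therefore $\widetilde\gamma\#K$ and $\widetilde\gamma$, where $\widetilde\gamma$ is the lift of $\gamma$ through $\widetilde b$. Viewing these knots in $S^3$ gives $\widetilde\gamma\#K=\widetilde\gamma$ in $\C$, so $K=0$.
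\end{proof}

The last restriction is not needed for our theorems. It explains why the knots $K_n$ could only occur in a rational homology sphere whose first homology has even order.

\begin{prop}\label{prop:homology}
Let $R$ be $\Q$ or $\Z/2$, and suppose that $Y$ is an $R$-homology sphere. Then every $K\in\Stab(\gamma)$ is slice in an $R$-homology ball. If $R=\Z/2$, then $K$ is algebraically slice.
\end{prop}

\begin{proof}
Consider pairs consisting of an $R$-homology sphere and a knot in it, up to concordance in $R$-homology cobordisms. Connected sum of pairs is well defined on equivalence classes, since two concordances can be summed along spanning arcs. Remove from $(Y,\gamma)$ a small ball pair and multiply by $I$. The result is a slice disk for $(Y,\gamma)\#-(Y,\gamma)$ in an $R$-homology ball, so the classes form a group. Cancelling $(Y,\gamma)$ from the equation $(Y,\gamma)\#(S^3,K)=(Y,\gamma)$ gives the first assertion. The second follows because a knot in $S^3$ that is slice in a $\Z/2$-homology ball is algebraically slice \cite{CLR}.
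\end{proof}

\section{Amphichiral knots and projective planes}\label{sec:planes}

We now come to the construction. The group $SO(4)$ is connected and acts transitively on the oriented $2$-planes in $\R^4$, so all oriented projective lines in $\RP^3$ are isotopic. Fix one of them, $c$.

The idea is the following. The suspension of $K$ is a sphere in $S^4$ with two cone points. An amphichiral symmetry of $K$ extends to a symmetry of this sphere that interchanges the two points, so the quotient has only one.

\begin{prop}\label{prop:annulus}
Let $K$ be a knot in standard position. Then $\RP^3\times I$ contains an oriented annulus from $c\times\{0\}$ to $c\times\{1\}$ that agrees with $c\times I$ near the boundary and is smooth except for one cone point of type $K$.
\end{prop}

\begin{proof}
Let $S^4$ be the unit sphere in $\R^5=\R^4\oplus\R e_4$, and define
$$
T(x_0,x_1,x_2,x_3,x_4)=(x_0,-x_1,-x_2,-x_3,-x_4).
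$$
The fixed points of $T$ are $\pm e_0$. Consider the suspension
$$
S=\{\cos\theta\cdot k+\sin\theta\cdot e_4 \mid k\in K,\ |\theta|\leq\pi/2\}.
$$
This is a topological $2$-sphere. It is smooth away from the poles $\pm e_4$, and near each pole $(S^4,S)$ is the cone on $(S^3,K)$, disregarding orientations. The map $T$ sends the point with parameters $(k,\theta)$ to the point with parameters $(\iota(k),-\theta)$. Hence $T$ preserves $S$ and interchanges the poles.

Choose $r<1$ so close to $1$ that $K\cap\{|x_0|\geq r\}$ consists of two arcs of great circles. Let $v_\pm$ be tangent vectors to $K$ at $\pm e_0$. A point of $S$ with $|x_0|\geq r$ has parameter $k$ on one of these two arcs. It follows that $S\cap\{\pm x_0\geq r\}$ is the intersection of the cap $\{\pm x_0\geq r\}$ with the unit sphere of the subspace spanned by $e_0$, $v_\pm$ and $e_4$. This is a round disk, and its boundary is a great circle of the $3$-sphere $\{x_0=\pm r\}$.

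Put $Z=\{x\in S^4\mid |x_0|\leq r\}$. Writing $x=(x_0,x')$, the map $x\mapsto(x'/|x'|,x_0)$ identifies $Z$ with $S^3\times[-r,r]$. It identifies $T$ with the antipodal map on the first factor. Therefore
$$
Z/T\cong\RP^3\times I.
$$
The surface $S\cap Z$ is an annulus. The involution $T$ acts freely on it and preserves each of its two boundary circles. So $A=(S\cap Z)/T$ is a connected surface with Euler characteristic zero and two boundary components, hence an annulus. Its ends are images of great circles, that is, projective lines. Its only non-smooth point is the common image of the two poles.

Orient $Z/T$ and $A$ so that this cone point has type $K$. Whichever orientation of $Z/T$ this requires, we may assume it is the standard one on $\RP^3\times I$, because $\RP^3$ has an orientation-reversing isometry and isometries send projective lines to projective lines. Finally, attach to the two ends of $A$ the traces of isotopies that carry them to $c$ as oriented knots.
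\end{proof}

Next we localize this annulus. Fix $b\in c$ and let $B\subset\RP^3$ be a small round ball centered at $b$. Then $\RP^3-\Int B$ is the twisted $I$-bundle over $\RP^2$, and its fibers lie on the projective lines through $b$. Thus
$$
N=(\RP^3-\Int B)\times I
$$
is a disk bundle over $\RP^2$, and $D=(c-\Int B)\times I$ is a fiber. Recall that disk bundles over $\RP^2$ with oriented total space are classified by their twisted Euler number. The factor $I$ gives a nowhere zero section, so $N$ is the bundle with Euler number zero.

\begin{prop}\label{prop:fiber}
Let $K$ be a knot in standard position. For $B$ sufficiently small, $N$ contains a properly embedded disk $D_K$ that agrees with $D$ near $\partial N$ and is smooth except for one cone point of type $K$.
\end{prop}

\begin{proof}
Let $A$ be the annulus of Proposition~\ref{prop:annulus}. Choose an embedded arc $\beta\subset A$ from $(b,0)$ to $(b,1)$ that misses the cone point and is vertical near its ends. The core of $A$ generates $\pi_1(\RP^3)=\Z/2$. After applying a Dehn twist of $A$ to $\beta$ if necessary, we may therefore assume that $\beta$ is homotopic to $\{b\}\times I$ relative to its endpoints. Homotopic arcs in a $4$-manifold are isotopic. So after an ambient isotopy fixed near the boundary we have $\beta=\{b\}\times I$.

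Along $\beta$, the oriented tangent planes of $A$ determine a path of unit vectors in $T_b\RP^3$. Since $A$ is an oriented annulus from $c$ to $c$, this path begins and ends at the tangent vector of $c$. It is thus a loop in $S^2$, and it is null-homotopic. By uniqueness of tubular neighborhoods, a further isotopy fixed near the boundary makes $A$ agree with $c\times I$ near $\beta$. Choose $B$ so small that the two annuli agree on a neighborhood of $B\times I$, and set $D_K=A\cap N$.
\end{proof}

The following theorem is a light bulb trick in which a projective plane takes the place of the sphere.

\begin{thm}\label{thm:lightbulb}
Let $F$ be a compact, connected, oriented surface, smoothly and properly embedded in an oriented $4$-manifold $X$, and let $\gamma$ be a component of $\partial F$. Suppose that the interior of $X$ contains an embedded projective plane with normal Euler number zero that meets $F$ transversely in one point. Then for every strongly negative amphichiral knot $K$ there is a smooth, properly embedded surface in $X$, homeomorphic to $F$, whose boundary is obtained from $\partial F$ by replacing $\gamma$ with $\gamma\#K$.
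\end{thm}

\begin{proof}
If $K$ is slice, insert a concordance in a collar of $\partial X$. Otherwise, by Proposition~\ref{prop:standard}, we may assume that $K$ is in standard position.

Choose a tubular neighborhood of the projective plane that meets $F$ in a single fiber. There is a bundle isomorphism from $N$ to this neighborhood that carries $D$ to that fiber. Suppose first that it preserves the orientations of both $N$ and $D$. Replace the fiber by the image of $D_K$. The result is an embedded surface, homeomorphic to $F$ and with the same boundary, that is smooth except for one cone point of type $K$.

If the isomorphism reverses one or both of the orientations, we obtain the same conclusion by using $D_J$ in place of $D_K$, where $J$ is the appropriate reverse or mirror image of $K$. Now apply Lemma~\ref{lem:cone} and recall that $-K=K$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

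\begin{thm}\label{thm:main}
Let $\gamma$ be a knot in a closed, connected, oriented $3$-manifold $Y$.
\begin{itemize}
\item[a.] If $\gamma$ has a dual projective plane, then $\A\subset\Stab(\gamma)$.
\item[b.] If $\pi_1(Y)$ is finite and $\gamma$ has order $n$ in $\pi_1(Y)$, then $n\cdot\Stab(\gamma)=0$.
\item[c.] If $Y$ is irreducible and $\pi_1(Y)$ is infinite, then $\Stab(\gamma)=0$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:line}
The action of $\C$ on $\C^{\RP^3}$ is not free. The stabilizer of a projective line is isomorphic to $(\Z/2)^\infty$. It has infinite image in the algebraic concordance group, and it contains knots of arbitrarily large topological slice genus.
\end{cor}

The \textbf{rational slice genus} $g_{Y\times I}(\gamma)$ of a knot in a rational homology sphere is defined by minimizing a normalized Euler characteristic. The minimum is taken over surfaces in $Y\times I$ whose boundary lies on the boundary of a tubular neighborhood of $\gamma$ and is homologous there to the boundary of a rational Seifert surface \cite{PWY}.

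\begin{cor}\label{cor:genus}
For every $m$ there is a knot $K\subset S^3$ with $g_4(K)\geq m$ and
$$
g_{\RP^3\times I}(c\#K)=g_{\RP^3\times I}(c).
$$
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P\subset Y$ be a dual projective plane for $\gamma$. Then $P\times\{1/2\}$ meets the annulus $\gamma\times I$ transversely in one point. The direction of $I$ is a nowhere zero normal vector field along $P\times\{1/2\}$, so its normal Euler number is zero. Apply Theorem~\ref{thm:lightbulb} with $X=Y\times I$ and $F=\gamma\times I$. For each strongly negative amphichiral knot $K$ it produces a concordance from $\gamma$ to $\gamma\#K$. Since $\Stab(\gamma)$ is a subgroup of $\C$, it contains $\A$. This proves part a.

Parts b.\ and c.\ are Propositions~\ref{prop:finite} and~\ref{prop:aspherical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Any linear $\RP^2$ that does not contain $c$ is a dual projective plane for $c$, and $c$ has order two in $\pi_1(\RP^3)$. Parts a.\ and b.\ of Theorem~\ref{thm:main} give
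\begin{equation}\label{eq:sandwich}
\A\ \subset\ \Stab(c)\ \subset\ \{K\in\C\mid 2K=0\}.
\end{equation}
So $\Stab(c)$ is a countable vector space over $\Z/2$. The remaining assertions, including the fact that its dimension is infinite, follow from Proposition~\ref{prop:large}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
By Corollary~\ref{cor:line} it suffices to see that the rational slice genus is a concordance invariant. A surface for one end of a concordance can be extended by annuli running along the boundary of a tubular neighborhood of the concordance. This does not change its Euler characteristic. The exterior of each end includes into the exterior of the concordance by a homology isomorphism, so the new boundary represents the required homology class.
\end{proof}

\section{Extensions to closed $4$-manifolds}\label{sec:closed}

Projective planes of normal Euler number zero occur near any sphere of self-intersection $\pm2$. This makes Theorem~\ref{thm:lightbulb} useful in manifolds that have no homologically essential sphere of self-intersection zero, where the method of \cite{Nor,Suz} is not available.

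\begin{prop}\label{prop:spheres}
Suppose that a closed, oriented $4$-manifold $X$ contains embedded spheres $\Sigma$ and $\Sigma'$ that meet transversely in one point, and that $\Sigma\cdot\Sigma=\pm2$. Then every strongly negative amphichiral knot is slice in $X$.
\end{prop}

\begin{proof}
Remove a small open ball centered at a point of $\Sigma'-\Sigma$. What remains of $\Sigma'$ is a disk $F$ bounded by the unknot. Choose a tubular neighborhood of $\Sigma$ that meets $F$ in one fiber. Its boundary is the circle bundle over $S^2$ with Euler number $\pm2$, which is the quotient of the Hopf fibration by the antipodal map. So this boundary is a copy of $\RP^3$, and it meets $F$ transversely in a projective line.

A dual projective plane for that line meets $F$ transversely in one point. It lies in a two-sided hypersurface, so its normal Euler number is zero. Now apply Theorem~\ref{thm:lightbulb}.
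\end{proof}

To show that one copy of $\CP^2$ is not enough we use two classical restrictions. Suppose that $K$ bounds a disk in $\CP^2-\Int B^4$ representing $d$ times a generator of the relative second homology.
\begin{itemize}
\item[(i)] If $d=\pm1$, then the Arf invariant of $K$ is zero \cite{Rob}.
\item[(ii)] If $p$ is a prime dividing $d$ and $0<j<p$, then the Levine--Tristram signature satisfies
$$
\left|\,\sigma_K(e^{2\pi ij/p})+1-\frac{2j(p-j)}{p^2}\,d^2\,\right|\leq 1
$$
\cite{Vir,Gil}. The sign convention for $\sigma_K$ will not matter.
\end{itemize}
We also use the second residue homomorphism $\partial_5\colon W(\Q)\to W(\Z/5)$ between Witt groups. For an integer $u$ prime to $5$, it sends $\langle u\rangle$ to $0$ and $\langle 5u\rangle$ to $\langle u\rangle$. It vanishes on forms that come from unimodular lattices \cite{MH}.

\begin{prop}\label{prop:notCP2}
The knot $K=K_1\#K_4$ is strongly negative amphichiral and is not slice in $\CP^2$.
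\end{prop}

\begin{proof}
Neither summand is slice, so the first assertion follows from Proposition~\ref{prop:standard}. Suppose that $K$ bounds a disk $\Delta$ of degree $d$ in $X^\circ=\CP^2-\Int B^4$.

The determinant of $K$ is $5\cdot65=325$, which is congruent to $5$ modulo $8$. So $K$ has Arf invariant one, and $d\neq\pm1$ by (i).

Suppose that $d$ is odd and $|d|\geq3$. Let $p$ be a prime dividing $d$, and take $j=(p-1)/2$. The signature in (ii) vanishes because $K\#K$ is slice. But
$$
\frac{2j(p-j)}{p^2}\,d^2\ \geq\ \frac{p^2-1}{2}\ \geq\ 4,
$$
which contradicts (ii).

Suppose finally that $d$ is even, and let $W$ be the double cover of $X^\circ$ branched along $\Delta$. The groups $H_1(X^\circ,\Delta;\Z/2)$ and $H_1(\Delta;\Z/2)$ vanish, so the Smith exact sequence gives $H_1(W;\Z/2)=0$. The boundary of $W$ is the double branched cover of $K$, a rational homology sphere. Hence $b_1(W)=b_3(W)=0$ and the rational intersection form $Q_W$ is non-singular. Since $\chi(W)=2\cdot2-1=3$, the form $Q_W$ has rank two. The pull-back of a generator of $H^2(X^\circ,\partial X^\circ)$ has square $2$. Therefore $Q_W\cong\langle2,x\rangle$ for some $x\in\Q^\times$, and $\partial_5(Q_W)$ is represented by a form of rank at most one.

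Let $W'$ be the double cover of $B^4$ branched along a pushed-in Seifert surface for $K$. By Equation~(\ref{eq:seifert}), the form $V_n+V_n^T$ diagonalizes over $\Q$ as $\langle 2n,\,-2n(4n^2+1)\rangle$. So up to an overall sign we may take
$$
Q_{W'}\cong\langle2,\,-10,\,8,\,-520\rangle,
\qquad
\partial_5(Q_{W'})=\langle-2,\,-104\rangle=\langle3,\,1\rangle.
$$
The form $\langle3,1\rangle$ is anisotropic over $\Z/5$, because $-3$ is not a square modulo $5$. Thus $\partial_5(Q_{W'})$ is not represented by a form of rank at most one.

On the other hand, $W\cup-W'$ is a closed manifold. Its intersection form is unimodular and is rationally equivalent to $Q_W\oplus-Q_{W'}$. Hence $\partial_5(Q_W)=\partial_5(Q_{W'})$, a contradiction.
\end{proof}

\begin{thm}\label{thm:closed}
Every strongly negative amphichiral knot is slice in $\CP^2\#\CP^2$ and in the $K3$ surface. There is a strongly negative amphichiral knot that is slice in neither $\CP^2$ nor $\overline{\CP}{}^2$.
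\end{thm}

\begin{proof}
In $\CP^2\#\CP^2$, let $\Sigma$ be the connected sum of two complex lines, one from each summand. Then $\Sigma\cdot\Sigma=2$. Let $\Sigma'$ be another line in the first summand that misses the ball used to form the sum. It meets $\Sigma$ transversely in one point.

Realize the $K3$ surface as the quartic $z_0^4+z_1^4+z_2^4+z_3^4=0$ in $\CP^3$, and choose $\zeta$ with $\zeta^4=-1$. The two lines
$$
\{z_0=\zeta z_1,\ z_2=\zeta z_3\}\qquad\text{and}\qquad\{z_0=\zeta z_1,\ z_2=-\zeta z_3\}
$$
lie on the quartic and meet transversely in one point. By the adjunction formula each has self-intersection $-2$.

Proposition~\ref{prop:spheres} now gives the first assertion. The second follows from Proposition~\ref{prop:notCP2}, since a knot with $K=-K$ is slice in $\overline{\CP}{}^2$ if and only if it is slice in $\CP^2$.
\end{proof}

\section{Further Questions}\label{sec:questions}

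\begin{itemize}
\item[1.] What exactly is the stabilizer of a projective line?

We have found its isomorphism type, but we have not identified it as a subgroup of $\C$. That is, we have not decided whether either inclusion in (\ref{eq:sandwich}) is an equality. By Proposition~\ref{prop:homology}, equality on the right would imply that every knot of concordance order two is slice in a rational homology ball.

\item[2.] Is the action free on the other spherical $3$-manifolds?

If $\pi_1(Y)$ has odd order, then by Proposition~\ref{prop:finite} a non-trivial stabilizer would produce odd torsion in $\C$. For lens spaces of even order greater than two, the restrictions of Section~\ref{sec:covers} allow the knots of $\A$, but there is no projective plane to use. For instance, does the figure-eight knot stabilize the core of a Heegaard solid torus in $L(4,1)$?

\item[3.] Which other knots in $\RP^3$ have non-trivial stabilizer?

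Null-homotopic knots do not, by Proposition~\ref{prop:finite}. Theorem~\ref{thm:main} covers the knots $c\#J$ with $J\subset S^3$, and hence all knots concordant to one of these. In $S^1\times S^2$, every knot homotopic to $S^1\times\{\mathrm{pt}\}$ is concordant to it \cite{DNPR,Yil}, and so is stabilized by all of $\C$. Does $\A$ stabilize every homotopically essential knot in $\RP^3$?
\end{itemize}

\begin{thebibliography}{FNOP}

\bibitem[BN]{BN} H.~U. Boden and M.~Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[Can]{Can} R.~D. Canary, \emph{Marden's tameness conjecture: history and applications}, in: Geometry, Analysis and Topology of Discrete Groups, Adv. Lect. Math. \textbf{6}, International Press, 2008.

\bibitem[Cel]{Cel} D.~Celoria, \emph{On concordances in $3$-manifolds}, J. Topol. \textbf{11} (2018).

\bibitem[CLR]{CLR} J.~C. Cha, C.~Livingston and D.~Ruberman, \emph{Algebraic and Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008).

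\bibitem[DNPR]{DNPR} C.~W. Davis, M.~Nagel, J.~Park and A.~Ray, \emph{Concordance of knots in $S^1\times S^2$}, J. Lond. Math. Soc. (2) \textbf{98} (2018).

\bibitem[DL]{DL} J.~Dinkelbach and B.~Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds}, Geom. Topol. \textbf{13} (2009).

\bibitem[FM]{FM} R.~H. Fox and J.~W. Milnor, \emph{Singularities of $2$-spheres in $4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966).

\bibitem[FNOP]{FNOP} S.~Friedl, M.~Nagel, P.~Orson and M.~Powell, \emph{Satellites and concordance of knots in $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[Gil]{Gil} P.~M. Gilmer, \emph{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981).

\bibitem[HK]{HK} R.~Hartley and A.~Kawauchi, \emph{Polynomials of amphicheiral knots}, Math. Ann. \textbf{243} (1979).

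\bibitem[Kaw]{Kaw} A.~Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. \textbf{25} (2009).

\bibitem[Lev]{Lev} A.~S. Levine, \emph{A note on rationally slice knots}, New York J. Math. \textbf{29} (2023).

\bibitem[MMP]{MMP} C.~Manolescu, M.~Marengon and L.~Piccirillo, \emph{Relative genus bounds in indefinite four-manifolds}, Math. Ann. \textbf{390} (2024).

\bibitem[MM]{MM} M.~Marengon and S.~Mihajlovi\'c, \emph{Unknotting number $21$ knots are slice in $K3$}, arXiv:2210.10089.

\bibitem[Mil]{Mil} A.~N. Miller, \emph{Amphichiral knots with large $4$-genus}, Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem[MH]{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem[NOPP]{NOPP} M.~Nagel, P.~Orson, J.~Park and M.~Powell, \emph{Smooth and topological almost concordance}, Int. Math. Res. Not. IMRN (2019).

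\bibitem[Nor]{Nor} R.~A. Norman, \emph{Dehn's lemma for certain $4$-manifolds}, Invent. Math. \textbf{7} (1969).

\bibitem[PWY]{PWY} J.~Park, Z.~Wu and J.~Yang, \emph{Local knots, $\nu^+$-sharp knots, and rational slice genus}, arXiv:2603.18619.

\bibitem[Rob]{Rob} R.~A. Robertello, \emph{An invariant of knot cobordism}, Comm. Pure Appl. Math. \textbf{18} (1965).

\bibitem[Ste]{Stees} R.~Stees, \emph{Almost-concordance of knots in aspherical $3$-manifolds}, arXiv:2508.14638.

\bibitem[Suz]{Suz} S.~Suzuki, \emph{Local knots of $2$-spheres in $4$-manifolds}, Proc. Japan Acad. \textbf{45} (1969).

\bibitem[Vir]{Vir} O.~Ya. Viro, \emph{Placements in codimension $2$, and boundaries}, Uspekhi Mat. Nauk \textbf{30} (1975).

\bibitem[Yil]{Yil} E.~Z. Yildiz, \emph{A note on knot concordance}, Algebr. Geom. Topol. \textbf{18} (2018).

\end{thebibliography}

\end{document}
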